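\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\uhr}{\upharpoonright}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tleq}{\leq_{\mathrm T}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\last}{last}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\title{Preserving Immunity Without Avoiding Closed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two forms of computability-theoretic weakness for problems:
preservation of immunity and avoidance of closed sets. We show that the
first is equivalent to avoidance of those closed sets that are
products, and answer a question of Downey, Greenberg,
Harrison-Trainor, Patey, and Turetsky by showing that it does not imply
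the second. The counterexample is the problem of finding a descending
sequence in a certain computable linear order, and we determine exactly
which orders give counterexamples. We also obtain a counterexample
given by a $\Pi^0_1$ class in Cantor space, and a monotone subsequence
principle that lies strictly between COH and ADS on $\omega$-models.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Many nonimplications in reverse mathematics are proved by
finding a weakness property that one principle can preserve and another
cannot. This paper determines the relationship between two of the
strongest such properties.

A \emph{problem} consists of a collection of \emph{instances} and, for
each instance, a nonempty collection of \emph{solutions}, all coded by
subsets of $\omega$. An infinite set is \emph{$Z$-immune} if it has no
infinite $Z$-computable subset, or equivalently, no infinite $Z$-c.e.\
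subset. A class $\mc C \subseteq \omega^\omega$ is \emph{$Z$-special}
if none of its members is $Z$-computable. We drop $Z$ from these terms
when $Z=\emptyset$. A problem \emph{preserves immunities} if, whenever
$B_0,B_1,\ldots$ are $Z$-immune and $X \tleq Z$ is an instance, $X$ has
a solution $Y$ such that every $B_k$ is $(Z \oplus Y)$-immune. It
\emph{avoids closed sets} if, whenever $\mc C_0,\mc C_1,\ldots$ are
$Z$-special closed subsets of $\omega^\omega$ and $X \tleq Z$ is an
instance, $X$ has a solution $Y$ such that every $\mc C_k$ is
$(Z \oplus Y)$-special. In both definitions $Z$ is arbitrary, and no
effectiveness is required of the $B_k$ or the $\mc C_k$.

Downey, Greenberg, Harrison-Trainor, Patey, and Turetsky \cite{DGHPT}
compared these two properties with cone avoidance, preservation of
hyperimmunities, preservation of non-$\Sigma^0_1$ definitions, and
avoidance of constant-bound traces. They found several equivalences.
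For instance, avoiding one cone is the same as preserving one
hyperimmunity, and neither of the two definitions above changes if the
countable list is replaced by a single set or class. Avoidance of
closed sets implies preservation of immunities, which in turn implies
all the other properties just named. Their diagram of implications
\cite[Figure 1]{DGHPT} has exactly one undetermined arrow.

\begin{q}[\cite{DGHPT}] \label{mainq}
Does every problem that preserves immunities avoid closed sets?
\end{q}

There was some evidence for a positive answer. As noted in
\cite{DGHPT}, all the principles known to preserve immunities, notably
the cohesiveness principle COH, also avoid closed sets. The obvious way
to obtain an immune set from a special closed set, by taking the
initial segments of its members, does fail: Cenzer, Kihara, Weber, and
Wu \cite{CKWW} showed that this set need not be immune even for a
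$\Pi^0_1$ class. However, equivalences in \cite{DGHPT} are obtained by
first adding a generic oracle, and some of them are false without
relativization. So a counterexample has to respect all immune sets
relative to all oracles.

In Section \ref{boxes} we identify the part of closed set avoidance
that immunity captures. Call a closed set of the form $\prod_n B_n$,
with $B_n \subseteq \omega$, a \emph{box}. We show in Theorem
\ref{boxthm} that a problem preserves immunities if and only if it
avoids boxes.

A box restricts each term of a sequence separately. In Section
\ref{orders} we answer Question \ref{mainq} negatively, using a closed
set that restricts two consecutive terms at a time. A linear order is
\emph{scattered} if the rationals do not embed in it. We prove in
Theorem \ref{presthm} that the problem of finding a descending sequence
in a nonscattered linear order preserves immunities. The counterexample,
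Theorem \ref{mainthm}, follows because there are computable
nonscattered orders with no computable descending sequence. Theorem
\ref{classthm} shows that no other computable orders give
counterexamples. (The uniform strength of finding descending sequences
in arbitrary ill-founded orders was studied by Goh, Pauly, and Valenti
\cite{GPV}.)

In Section \ref{models} we move the counterexample to a $\Pi^0_1$ class
in Cantor space. We then consider the statement that every sequence of
rationals in $[0,1]$ without isolated cluster points has a monotone
subsequence. This statement preserves immunities without avoiding
closed sets, and on $\omega$-models it is strictly stronger than COH
and strictly weaker than the ascending/descending sequence principle
ADS.

\section{Preserving immunities is equivalent to avoiding boxes}
\label{boxes}

\noindent We define \emph{avoiding boxes} just as we defined avoiding
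closed sets, but with every $\mc C_k$ required to be a box. Singletons
are boxes, as is the class of functions majorizing a given function. So
is the class of \emph{diagonally noncomputable} functions, those $f$
such that $f(e) \neq \Phi_e(e)$ whenever $\Phi_e(e)$ converges. The
equivalence rests on one translation in each direction.

\begin{lem} \label{easy}
Let $B$ be infinite and let $\mc C = \prod_n (B \cap [n,\infty))$. For
every $Z$, the set $B$ is $Z$-immune if and only if $\mc C$ is
$Z$-special.
\end{lem}

\begin{proof}
The increasing enumeration of an infinite subset of $B$ is a member of
$\mc C$. The range of a $Z$-computable member of $\mc C$ is an infinite
$Z$-c.e.\ subset of $B$.
\end{proof}

The other translation uses the familiar device of comparing a function
with a settling time (compare Miller and Martin \cite{MM}). Fix a
computable bijection $\sigma \mapsto \langle \sigma \rangle$ from
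$\omega^{<\omega}$ to $\omega$.

\begin{lem} \label{hard}
Let $\mc C = \prod_n B_n$ be a $Z$-special box. There is a $Z$-immune
set $A$ that is not $(Z \oplus f)$-immune for any $f \in \mc C$.
\end{lem}

\begin{proof}
Fix a $Z$-computable enumeration $(Z'_s)_{s \in \omega}$ of $Z'$, and
let $m(n)$ be the least $s$ with $Z'_s \uhr n = Z' \uhr n$. The
relation $c<m(n)$ is $Z$-c.e., since it says that some number below $n$
enters $Z'$ after stage $c$. Let
\begin{align*}
A_0 &= \{\langle \sigma \rangle \mid \langle \sigma \rangle <
m(|\sigma|) \,\wedge\, \forall i<|\sigma|\,(\sigma(i) \in B_i)\},\\
A_1 &= \{\langle Z' \uhr n \rangle \mid n \in \omega\},
\end{align*}
and let $A = A_0 \oplus A_1$. Then $A$ is infinite because $A_1$ is.

The set $A_0$ contains codes of only finitely many strings of each
length. Hence an infinite $Z$-c.e.\ subset $W$ of $A_0$ would contain
codes of arbitrarily long strings. We could then $Z$-compute a member
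of $\mc C$: on input $n$, output $\sigma(n)$ for the first $\sigma$ of
length greater than $n$ whose code appears in $W$. So there is no such
$W$. Nor does $A_1$ have an infinite $Z$-c.e.\ subset, since $Z$ does
not compute $Z'$. Thus $A$ is $Z$-immune.

Now let $f \in \mc C$. If $\langle f \uhr n \rangle < m(n)$ for
infinitely many $n$, then these codes form an infinite
$(Z \oplus f)$-c.e.\ subset of $A_0$. Otherwise
$Z' \uhr n = Z'_{\langle f \uhr n \rangle} \uhr n$ for almost all $n$,
so $Z \oplus f$ computes $Z'$, and hence computes $A_1$. In either case
$A$ is not $(Z \oplus f)$-immune.
\end{proof}

\begin{thm} \label{boxthm}
A problem preserves immunities if and only if it avoids boxes.
\end{thm}

\begin{proof}
A problem that avoids boxes preserves immunities by Lemma \ref{easy}.
Conversely, suppose that a problem preserves immunities. Let
$X \tleq Z$ be an instance and let $\mc C_0,\mc C_1,\ldots$ be
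$Z$-special boxes. Lemma \ref{hard} associates a $Z$-immune set with
each $\mc C_k$. Choose a solution $Y$ to $X$ such that all of these sets
are $(Z \oplus Y)$-immune. Then $Z \oplus Y$ computes no member of any
$\mc C_k$.
\end{proof}

\section{Preserving immunities does not imply avoiding closed sets}
\label{orders}

\noindent The separation has two parts: a preservation theorem that
holds for all nonscattered orders, and an example of such an order with
no computable descending sequence. After giving them, we show that the
hypothesis of nonscatteredness cannot be weakened.

All linear orders have domain contained in $\omega$. A finite or
infinite sequence $f$ is \emph{descending} in $(L,\prec)$ if
$f(0) \succ f(1) \succ \cdots$, and \emph{ascending} if
$f(0) \prec f(1) \prec \cdots$. Such sequences are infinite unless we
say otherwise. The descending sequences in $L$ form a closed subset of
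$\omega^\omega$. We write $\last(\sigma)$ for the final term of a
nonempty finite sequence $\sigma$.

\subsection{The preservation argument}

In general we cannot enumerate the finite descending sequences that
extend to infinite ones. But if $b$ lies in a copy of the rationals,
then every finite descending sequence that stays above $b$ is
extendible, and these sequences form a set computable from the order.
Moreover, we can promise to stay above such a $b$ and still leave room
to make infinitely many further promises of the same kind.

\begin{thm} \label{presthm}
Let $(L,\prec)$ be a $Z$-computable nonscattered linear order, and let
$\mc C_0,\mc C_1,\ldots$ be $Z$-special boxes. Then $L$ has a
descending sequence $f$ such that every $\mc C_k$ is
$(Z \oplus f)$-special. Consequently, the problem of finding a
descending sequence in a nonscattered linear order preserves
immunities.
\end{thm}

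\begin{proof}
Fix a set $D \subseteq L$ ordered like the rationals. We make no
assumption about the complexity of $D$. A \emph{condition} is a pair
$(\sigma,a)$ such that $\sigma$ is a nonempty finite descending
sequence in $L$, $a \in D$, and
\[
a \prec d \prec \last(\sigma) \quad \text{for some } d \in D.
\]
The terms of $\sigma$ need not lie in $D$. Any three elements of $D$
yield a condition. A condition $(\tau,b)$ \emph{extends} $(\sigma,a)$
if $\tau$ extends $\sigma$ and $a \preceq b$.

We build a sequence of conditions, each extending the previous one, and
let $f$ be the union of their first coordinates. If $(\sigma,a)$ is a
condition with witness $d$, then $(\sigma^\frown d,a)$ is also a
condition, by the density of $D$. By taking such a step infinitely
often, we ensure that $f$ is an infinite descending sequence. Note that
if $(\sigma,a)$ occurs in our sequence, then all terms of $f$ lie above
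$a$. Indeed, each later condition $(\tau,b)$ satisfies
$a \preceq b \prec \last(\tau)$.

It remains to meet the requirements
\[
R_{e,k} : \Phi_e^{Z \oplus f} \text{ is not a member of } \mc C_k.
\]
Write $\mc C_k = \prod_n B_n$, and let $(\sigma,a)$ be the current
condition. Choose $b,d \in D$ with
$a \prec b \prec d \prec \last(\sigma)$. Let $W$ be the set of finite
descending sequences that extend $\sigma$ and have all their terms
above $b$. Then $W$ is $Z$-computable, since its definition uses only
$L$ and the finite parameters $\sigma$ and $b$. We have two kinds of
extensions of $(\sigma,a)$ available. For each $\tau \in W$, the pair
$(\tau,a)$ is a condition, with witness $b$. The pair $(\sigma,b)$ is
also a condition, with witness $d$.

First suppose that there are $\tau \in W$ and $n$ such that
$\Phi_e^{Z \oplus \tau}(n)$ converges to a value outside $B_n$. Then we
pass to $(\tau,a)$, which ensures that
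$\Phi_e^{Z \oplus f}(n) \notin B_n$.

Now suppose that there are no such $\tau$ and $n$. If for every $n$
there were a $\tau \in W$ with
$\Phi_e^{Z \oplus \tau}(n)\!\downarrow$, then by searching for such a
computation and returning its value, $Z$ would compute a member of
$\mc C_k$. So there is an $n$ such that
$\Phi_e^{Z \oplus \tau}(n)\!\uparrow$ for all $\tau \in W$. We pass to
$(\sigma,b)$. Then all sufficiently long initial segments of $f$ are in
$W$, so $\Phi_e^{Z \oplus f}(n)\!\uparrow$.

Thus every requirement can be met. The last assertion of the theorem
follows from Lemma \ref{easy}.
\end{proof}

The search in the second case may use incompatible strings $\tau$ for
different inputs $n$. This is the one place where we need $\mc C_k$ to
be a box.

\subsection{The counterexample}

We will recognize nonscattered orders by the following classical fact,
whose proof we include for completeness.

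\begin{lem} \label{cuts}
A countable linear order with uncountably many final segments is not
scattered.
\end{lem}

\begin{proof}
Call a convex subset $I$ of the order \emph{large} if it has
uncountably many final segments. For $c \in I$, let $I_{\prec c}$ and
$I_{\succ c}$ be the parts of $I$ below and above $c$. We claim that
every large $I$ contains a $c$ for which both parts are large.

Suppose not, and let $J$ be the set of $c \in I$ such that
$I_{\prec c}$ is not large. Then $I_{\succ c}$ is not large for any
$c \in I \setminus J$. Let $U \neq I \setminus J$ be a final segment of
$I$. Either $U$ contains some $c \in J$, and so is determined by $c$
and a final segment of $I_{\prec c}$, or $U$ omits some
$c \in I \setminus J$, and so is a final segment of $I_{\succ c}$.
There are only countably many possibilities of either kind,
contradicting the largeness of $I$.

Apply the claim to the whole order, then to the two resulting parts,
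and so on. The points chosen are ordered like the dyadic rationals in
$(0,1)$.
\end{proof}

Given a sequence $q=(q_s)_{s \in \omega}$ of rationals in $[0,1]$, let
$L_q$ be the order on $\omega$ in which $s \prec t$ if either
$q_s<q_t$, or $q_s=q_t$ and $s<t$. A \emph{cluster point} of $q$ is the
limit of a subsequence of $q$. It is \emph{isolated} if it is an
isolated point of the set of cluster points. We identify a subsequence
with its set of indices.

\begin{lem} \label{seq}
Let $q$ be a sequence of rationals in $[0,1]$.
\begin{enumerate}
\item Every ascending or descending sequence in $L_q$ computes a
monotone, and hence convergent, subsequence of $q$.
\item If $q$ has an isolated cluster point, then it has a
$q$-computable convergent subsequence.
\item If $q$ has no isolated cluster point, then $L_q$ is not
scattered.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The terms of such a sequence are distinct, so we can effectively
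thin it to one that is increasing in the usual order of $\omega$.

(2) Let $x$ be an isolated cluster point, and choose rationals $u<x<v$
such that $[u,v]$ contains no other cluster point. The terms of $q$
lying in $(u,v)$ form a subsequence converging to $x$.

(3) The cluster points form a nonempty perfect set, so there are
uncountably many of them. For each cluster point $x$, the set
$U_x=\{s \mid q_s>x\}$ is a final segment of $L_q$. If $x<y<z$ are
cluster points, then some $q_s$ lies in $(x,z)$, so $U_x \neq U_z$.
Thus $x \mapsto U_x$ is at most two-to-one, and Lemma \ref{cuts}
applies.
\end{proof}

An infinite set $C$ is \emph{cohesive} for
$\vec R = (R_e)_{e \in \omega}$ if $\lim_{s \in C} R_e(s)$ exists for
all $e$. Hirschfeldt and Shore \cite{HS} coded cohesive sets into
monotone sequences by means of a lexicographic order. We use the
version of this coding for sequences of rationals, which appears in
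Kreuzer \cite{K}.

\begin{lem} \label{code}
Every family $\vec R$ computes a sequence $q$ of rationals in $[0,1]$
whose convergent subsequences are all cohesive for $\vec R$.
\end{lem}

\begin{proof}
Let $q_s = \sum_{e \leq s} 2R_e(s)3^{-e-1}$. If $s,t \geq e$ and
$R_e(s) \neq R_e(t)$, then $|q_s-q_t| \geq 3^{-e-1}$.
\end{proof}

The argument for the next lemma is due to Jockusch and Stephan
\cite{JSt}.

\begin{lem} \label{nolow}
There is a computable sequence of rationals in $[0,1]$ with no low
convergent subsequence.
\end{lem}

\begin{proof}
Put $s$ into $R_e$ if $\Phi_e(e)$, run for $s$ steps with the stage $s$
approximation to $\emptyset'$ as its oracle, halts with value $1$.
Let $q$ be given by Lemma \ref{code}. If $C$ is a convergent
subsequence of $q$, then $g(e)=1-\lim_{s \in C}R_e(s)$ is total,
$0,1$-valued, and $C'$-computable. If
$\Phi_e^{\emptyset'}(e)\!\downarrow=i<2$, then $R_e(s)=i$ for almost
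all $s$, so $g(e) \neq i$. Thus $\emptyset'$ does not compute $g$, and
$C$ is not low.
\end{proof}

These lemmas combine to answer Question \ref{mainq}.

\begin{thm} \label{mainthm}
There is a computable linear order $L$ on $\omega$ such that
\begin{enumerate}
\item $L$ has no low ascending or descending sequence, and
\item for every $Z$ and all $Z$-immune sets $B_0,B_1,\ldots$, there is
a descending sequence $f$ in $L$ such that every $B_k$ is
$(Z \oplus f)$-immune.
\end{enumerate}
Hence there is a problem that preserves immunities but does not avoid
closed sets.
\end{thm}

\begin{proof}
Let $q$ be as in Lemma \ref{nolow} and let $L=L_q$. Lemma \ref{seq}(1)
gives (1). By Lemma \ref{seq}(2), $q$ has no isolated cluster point, so
by Lemma \ref{seq}(3), $L$ is not scattered. Since $L$ is
$Z$-computable for every $Z$, Theorem \ref{presthm} gives (2).

Consider the problem whose only instance is $L$ and whose solutions are
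the descending sequences in $L$. It preserves immunities by (2). Its
solutions form a closed set, which is special by (1) but is not
$f$-special for any solution $f$.
\end{proof}

Avoidance thus fails already for a single effectively closed set and
$Z=\emptyset$. The closed set can also be made much harder to enter.
Harrison \cite{H} showed that there is a computable linear order with
no hyperarithmetic descending sequence and of type
$\omega_1^{\mathrm{CK}}(1+\eta)$, where $\eta$ is the type of the
rationals. This order is not scattered, so Theorem \ref{presthm} has
the following consequence.

\begin{cor}
There is a nonempty $\Pi^0_1$ subset of $\omega^\omega$ with no
hyperarithmetic member such that the problem of finding one of its
members preserves immunities.
\end{cor}

\subsection{Scattered orders}

A function is \emph{$Z$-hyperimmune} if no $Z$-computable function
dominates it. To define \emph{preserving hyperimmunities} and
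\emph{preserving non-$\Sigma^0_1$ definitions}, replace the immune sets
in the definition of preserving immunities by hyperimmune functions and
by non-c.e.\ sets, respectively, relative to the same oracles.

\begin{thm}[Downey, Greenberg, Harrison-Trainor, Patey, and Turetsky
\cite{DGHPT}] \label{cited}
A problem preserves hyperimmunities if and only if it preserves
non-$\Sigma^0_1$ definitions.
\end{thm}

\begin{thm} \label{classthm}
Let $L$ be a computable linear order that is not a well-order, and let
$\mathsf P$ be the problem of finding a descending sequence in $L$.
\begin{enumerate}
\item $\mathsf P$ avoids closed sets if and only if $L$ has a
computable descending sequence.
\item $\mathsf P$ preserves immunities if and only if $L$ either has a
computable descending sequence or is not scattered.
\end{enumerate}
\end{thm}

\begin{proof}
If there is a computable solution, then $\mathsf P$ has both
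properties. If there is none, then the solutions themselves form a
closed set that is not avoided. This proves (1), and together with
Theorem \ref{presthm} it proves the right-to-left direction of (2).

Now let $L$ be scattered, with no computable descending sequence. By
Lemma \ref{cuts}, we can list as $U_0,U_1,\ldots$, possibly with
repetitions, the nonempty final segments of $L$ that have no least
element. No $U_k$ is c.e., since otherwise we could compute a
descending sequence by repeatedly searching $U_k$ for a smaller
element. But if $f$ is any descending sequence, then the $f$-c.e.\ set
$\{x \mid \exists n\,(f(n) \preceq x)\}$ is one of the $U_k$. So
$\mathsf P$ does not preserve non-$\Sigma^0_1$ definitions, and by
Theorem \ref{cited} it does not preserve hyperimmunities. A function
$g$ is $Z$-hyperimmune exactly when the box $\prod_n [g(n),\infty)$ is
$Z$-special. Hence $\mathsf P$ does not avoid boxes, and by Theorem
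\ref{boxthm} it does not preserve immunities.
\end{proof}

\section{$\Pi^0_1$ classes and $\omega$-models} \label{models}

\noindent The closed sets used as counterexamples so far live in Baire
space. To obtain a compact one we use the following lemma, a version of
a result of Jockusch and Soare \cite[Corollary 1.3]{JSo}.

\begin{lem} \label{compact}
Let $V \subseteq \omega^{<\omega}$ be a nonempty computable tree with
no computable infinite path. There is a nonempty special $\Pi^0_1$
class $Q \subseteq 2^\omega$ such that every infinite path through $V$
computes a member of $Q$.
\end{lem}

\begin{proof}
Fix an infinite computable binary tree $S$ with no computable infinite
path. There are infinitely many minimal binary strings outside $S$, as
otherwise $[S]$ would be clopen and so have a computable member. List
them computably and without repetition as $\tau_0,\tau_1,\ldots$. Each
binary string factors uniquely, and effectively, as
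$\tau_{i_0}\cdots\tau_{i_{k-1}}\rho$ with $k \geq 0$ and $\rho \in S$.
Let $T$ consist of the strings for which $(i_0,\ldots,i_{k-1}) \in V$.
Then $T$ is a computable tree containing $S$. Let $Q=[T]$.

A member of $Q$ either is a concatenation of infinitely many $\tau_i$,
in which case it computes a path through $V$, or has a tail in $[S]$.
So $Q$ is special. If $f$ is a path through $V$, then
$\tau_{f(0)}\tau_{f(1)}\cdots$ is an $f$-computable member of $Q$.
\end{proof}

\begin{cor}
There is a nonempty special $\Pi^0_1$ class $Q \subseteq 2^\omega$ with
the following property. For every $Z$ and all $Z$-immune sets
$B_0,B_1,\ldots$, there is a $Y \in Q$ such that every $B_k$ is
$(Z \oplus Y)$-immune.
\end{cor}

\begin{proof}
Apply Lemma \ref{compact} to the tree of finite descending sequences in
the order of Theorem \ref{mainthm}.
\end{proof}

We finish with reverse mathematics. By an $\omega$-model we mean an
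$\omega$-model of RCA$_0$, that is, a Turing ideal. COH says that every
family of sets has a cohesive set, and ADS says that every infinite
linear order has an ascending or descending sequence. SADS is the
restriction of ADS to orders of type $\omega+\omega^*$ (see \cite{HS}).
DNR says that diagonally noncomputable functions exist relative to
every set.

\begin{defn}
The \emph{perfect monotone subsequence principle}, PMS, states that
every sequence of rationals in $[0,1]$ with no isolated cluster point
has a monotone subsequence.
\end{defn}

The hypothesis is to be read arithmetically, so that it has its true
meaning in every $\omega$-model. Namely, $q$ has an isolated cluster
point if and only if there are rationals $u<u'<v'<v$ such that
infinitely many terms of $q$ lie in $(u',v')$ and the terms lying in
$(u,v)$ form a Cauchy sequence. By Lemma \ref{seq} and Theorem
\ref{presthm}, PMS avoids boxes, and so preserves immunities. It does
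not avoid closed sets, since the sequence of Lemma \ref{nolow} is an
instance whose solutions, listed in increasing order, form a special
closed set.

To compare PMS with COH we need the following fact. It is established
by Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp, and Slaman in their
proof that COH does not imply DNR, building on Cholak, Jockusch, and
Slaman \cite[Lemma 9.16]{CJS}.

\begin{thm}[{\cite[proof of Theorem 3.7]{HJKLS}}] \label{cohmodel}
There is an $\omega$-model of COH that contains no member of any
special $\Pi^0_1$ subclass of $2^\omega$.
\end{thm}

\begin{thm}
Every $\omega$-model of ADS satisfies PMS, and every $\omega$-model of
PMS satisfies COH. Neither implication reverses. In fact, there is an
$\omega$-model of PMS in which both SADS and DNR fail.
\end{thm}

\begin{proof}
The first implication follows from Lemma \ref{seq}(1). For the second,
let $\vec R$ belong to an $\omega$-model of PMS, and let $q$ be as in
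Lemma \ref{code}. The model contains a convergent subsequence of $q$,
by Lemma \ref{seq}(2) if $q$ has an isolated cluster point, and by PMS
if it does not. This subsequence is cohesive for $\vec R$.

Next let $q$ be as in Lemma \ref{nolow}, and let $V$ be the tree of
finite increasing sequences of indices along which $q$ is monotone. By
Lemma \ref{compact}, every monotone subsequence of $q$ computes a
member of a special $\Pi^0_1$ subclass of $2^\omega$. So the model of
Theorem \ref{cohmodel} contains no such subsequence. As $q$ has no
isolated cluster point, this model satisfies COH but not PMS.

Finally, by a theorem of Tennenbaum (see \cite[Chapter 16]{R}), there
is a computable linear order $M$ of type $\omega+\omega^*$ with no
computable ascending or descending sequence. The $\omega$ and
$\omega^*$ parts of $M$ are then both immune. Let $\mc C_0$ and
$\mc C_1$ be the boxes associated with them by Lemma \ref{easy}, and
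let $\mc C_2$ be the box of diagonally noncomputable functions. All
three are special. Since PMS avoids boxes, we can choose
$\emptyset = Z_0 \tleq Z_1 \tleq \cdots$ so that the three boxes are
$Z_n$-special for every $n$, and every instance of PMS computable in
some $Z_n$ has a solution computable in some $Z_m$. The Turing ideal
generated by the $Z_n$ satisfies PMS. It contains no member of
$\mc C_2$, so DNR fails in it. An ascending or descending sequence in
$M$ lies within one of the two parts of $M$, and so computes a member
of $\mc C_0$ or $\mc C_1$. Hence SADS fails as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKWW} D. Cenzer, T. Kihara, R. Weber, and G. Wu,
\emph{Immunity and non-cupping for closed sets}, Tbilisi Math. J.
\textbf{2} (2009), 77--94.

\bibitem{CJS} P. A. Cholak, C. G. Jockusch, Jr., and T. A. Slaman,
\emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic
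\textbf{66} (2001), 1--55.

\bibitem{DGHPT} R. Downey, N. Greenberg, M. Harrison-Trainor, L. Patey,
and D. Turetsky, \emph{Relationships between computability-theoretic
properties of problems}, J. Symbolic Logic \textbf{87} (2022), 47--71;
arXiv:1903.04273.

\bibitem{GPV} J. L. Goh, A. Pauly, and M. Valenti, \emph{Finding
descending sequences through ill-founded linear orders}, J. Symbolic
Logic \textbf{86} (2021), 817--854.

\bibitem{H} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans.
Amer. Math. Soc. \textbf{131} (1968), 526--543.

\bibitem{HJKLS} D. R. Hirschfeldt, C. G. Jockusch, Jr., B.
Kjos-Hanssen, S. Lempp, and T. A. Slaman, \emph{The strength of some
combinatorial principles related to Ramsey's theorem for pairs}, in
Computational Prospects of Infinity, Part II, World Scientific, 2008,
143--161.

\bibitem{HS} D. R. Hirschfeldt and R. A. Shore, \emph{Combinatorial
principles weaker than Ramsey's theorem for pairs}, J. Symbolic Logic
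\textbf{72} (2007), 171--206.

\bibitem{JSo} C. G. Jockusch, Jr. and R. I. Soare, \emph{Degrees of
members of $\Pi^0_1$ classes}, Pacific J. Math. \textbf{40} (1972),
605--616.

\bibitem{JSt} C. G. Jockusch, Jr. and F. Stephan, \emph{A cohesive set
which is not high}, Math. Logic Quart. \textbf{39} (1993), 515--530.

\bibitem{K} A. P. Kreuzer, \emph{The cohesive principle and the
Bolzano--Weierstra{\ss} principle}, Math. Logic Quart. \textbf{57}
(2011), 292--298.

\bibitem{MM} W. Miller and D. A. Martin, \emph{The degrees of
hyperimmune sets}, Z. Math. Logik Grundlagen Math. \textbf{14} (1968),
159--166.

\bibitem{R} J. G. Rosenstein, \emph{Linear Orderings}, Academic Press,
1982.

\end{thebibliography}

\end{document}
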